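\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\XX}{\overline X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bpf}{\noindent{\sc Proof}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{A short proof of the Ray--Knight theorem for continuous state branching processes with interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Pardoux and Wakolbinger represented a continuous state branching process with a Brownian part and a left-to-right interaction by the local times of a height process with a local time drift. We give a short proof of their theorem, under the same hypotheses and without approximating the height process. When it is indexed by height and local time, the noise of the exploration becomes the noise of the population equation, and the local time drift becomes a deterministic shift of a white noise. The interacting case then follows from the critical linear case, which we prove directly, by the Cameron--Martin formula.
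\end{abstract}

{\sc Keywords} Continuous state branching process, Interaction, Height process, Ray--Knight theorem, Cameron--Martin formula

{\sc AMS Subject Classification} Primary 60J80; 60J55; Secondary 60H10; 60G51

\section{Introduction}

A continuous state branching process with interaction, started from the mass $x>0$, is the solution of
\begin{equation}\label{eq:Z}
Z^x_t=x+\int_0^t f(Z^x_r)\,dr+\sqrt{2\beta}\int_0^t\!\int_0^{Z^x_{r-}}\!W(dr,du)
+\int_0^t\!\int_0^{Z^x_{r-}}\!\!\int_0^\infty z\,\widetilde M(dr,du,dz).
\end{equation}
Here $W$ is a white noise on $\R_+^2$, $M$ is an independent Poisson random measure with intensity $dr\,du\,\pi(dz)$, and a tilde denotes compensation. One pair $(W,M)$ serves for all $x$. Our standing hypotheses are
\begin{equation}\label{hyp}
\beta>0,\qquad \int_0^\infty(z\wedge z^2)\,\pi(dz)<\infty,\qquad f\in C^1(\R_+),\quad f(0)=0,\quad f'\le\theta,
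\end{equation}
where $\theta$ is a real constant.

Li, Pardoux and Wakolbinger \cite{LPW} described the genealogy of this population by a height process $H$. As in their paper, $t$ denotes a level, that is a time for the population, and $s$ a time for the exploration. Fix $a>0$ and put $g_a(t)=-(t-a)^+$. The height process is defined by the system
\begin{align}
X_s&=\int_0^s\big[f'(L^{H_r}(r))+g_a(H_r)\big]dr+\sqrt{2\beta}\,B^a_s+\int_0^s\!\int_0^\infty z\,\widetilde N(dr,dz),\label{eq:Xa}\\
\beta H_s&=X_s-\inf_{r\le s}X_r-\int_0^s\!\int_0^\infty\Big(z+\inf_{r\le u\le s}X_u-X_r\Big)^+N(dr,dz),\label{eq:H}
\end{align}
in which $B^a$ is a Brownian motion, $N$ is a Poisson random measure with intensity $dr\,\pi(dz)$, and
\begin{equation}\label{eq:L}
L^t(s)=\liminf_{\eps\downarrow0}\frac1\eps\int_0^s\one_{[t,t+\eps]}(H_r)\,dr
\end{equation}
is the local time of $H$. The auxiliary drift $g_a$ acts only above the level $a$, and its role is to keep the forest finite. Let $S_x=\inf\{s:X_s<-x\}$. We shall see that $L^0(s)=-\inf_{r\le s}X_r$, so that $S_x$ is the inverse local time at $0$.

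The main result of \cite{LPW} says that Girsanov's formula defines a weak solution $\P^a$ of this system, under which the field $\{L^t(S_x),\ 0\le t\le a,\ x>0\}$ has the law of $\{Z^x_t,\ 0\le t\le a,\ x>0\}$. These laws therefore have a projective limit as $a\to\infty$, which solves \eqref{eq:Z}. Our purpose is to give a short proof of these statements, which are Proposition \ref{pro:Pa} and Theorems \ref{th:RKa} and \ref{th:final} below.

The height process, its local times and the Ray--Knight theorem for linear $f$ go back to Le Gall and Le Jan \cite{LL} and Duquesne and Le Gall \cite{DLG}. For $\pi=0$, the interacting theorem was proved in \cite{LePW,PW} for logistic $f$ and in \cite{BP} for more general $f$. The proof in \cite{PW} follows Norris, Rogers and Williams \cite{NRW} in combining Tanaka's formula with the excursion filtration, for which see also \cite{Wa,Je}. Berestycki, Fittipaldi and Fontbona \cite{BFF} allow $\beta=0$ and require $f$ to be concave and nonincreasing. They obtain a different representation, by pruning a L\'evy forest. For the system \eqref{eq:Xa}--\eqref{eq:H} with jumps, the only proof we know is that of \cite{LPW}. It starts from $\pi=0$, reaches finite $\pi$ by inserting one subforest at a time, and reaches general $\pi$ through the convergence of height processes, local times and Girsanov densities. These three stages are carried out twice, first without and then with interaction.

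We start from an idea of A\"id\'ekon, Hu and Shi \cite{AHS}, who observed that Brownian increments, placed at the point (height, local time at that height), form a white noise which drives the local times. P.-S.~Li, Z.~Li and Zhang \cite{LLZ} extended this to L\'evy forests without interaction. The definition \eqref{eq:WM} of the noises comes from these two papers, and Theorem \ref{th:lin} is a case of the main result of \cite{LLZ}. The proof in \cite{LLZ} takes the Tanaka formula from \cite{LPW} and the branching property from \cite{DLG}, and studies the processes time-changed above and below each level. We use none of these results. Our proof is shorter for three reasons.
\begin{enumerate}
\item The Tanaka and occupation formulas are obtained at once for general $\pi$, from one pathwise identity and one use of It\^o's formula (Proposition \ref{pro:LT}).
\item The filtration of levels is defined by deleting one excursion at a time. All we need from it then follows from the strong Markov property, with no time change and no martingale representation (Lemma \ref{le:G}). The passage from integrals in $s$ to integrals in $t$ is a covariance computation.
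\item The Girsanov transformation of the exploration is a \emph{deterministic} shift of the white noise (Section \ref{sec:shift}). The pathwise equation for $f=0$ thus gives the equation for every $f$, and it also shows that $\P^a$ is well defined.
\end{enumerate}
The mass $m^t$ and the decomposition \eqref{eq:cut} used below are a way of writing the exploration process of \cite{LL,DLG}, and cutting the path at its returns to a level is a device from \cite[Section 1.3]{DLG}. Apart from standard stochastic calculus, we take for granted only the well-posedness of \eqref{eq:Z} and three textbook facts on L\'evy processes.

Section \ref{sec:Z} recalls what we need about \eqref{eq:Z}. Section \ref{sec:lin} treats the case $f=0$, and Section \ref{sec:int} adds the interaction.

\section{The population equation}\label{sec:Z}

Let $(\G_t)$ be a filtration satisfying the usual conditions. We call a pair $(W,M)$ as in \eqref{eq:Z} a \emph{$(\G_t)$-noise} if, for each $t$, its restriction to times in $[0,t]$ is $\G_t$-measurable and its restriction to times in $(t,\infty)$ is independent of $\G_t$.

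\begin{proposition}\label{pro:DL}
Given a $(\G_t)$-noise and $x>0$, equation \eqref{eq:Z} has a nonnegative c\`adl\`ag strong solution $Z^x$. Any nonnegative c\`adl\`ag adapted process which satisfies \eqref{eq:Z} up to a bounded stopping time agrees with $Z^x$ up to that time.
\end{proposition}

\bpf Pathwise uniqueness and strong existence are Theorems 2.1 and 2.5 of Dawson and Li \cite{DL}. They apply because $f(z)$ is $\theta z$ minus a continuous nondecreasing function. A solution up to a stopping time can be continued by the strong solution driven by the shifted noise, and this gives the local statement. \epf

In particular, the joint law of the paths $Z^{x_1},\dots,Z^{x_k}$ does not depend on the choice of the noise. The law of the field $\{Z^x_t\}$ means the collection of these joint laws.

\section{The case without interaction}\label{sec:lin}

\subsection{The L\'evy process $X$}

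Under the reference probability $\P$, let $B$ be a Brownian motion, independent of $N$, and let
\[
X_s=\sqrt{2\beta}\,B_s+\int_0^s\!\int_0^\infty z\,\widetilde N(dr,dz),\qquad
\psi(\lambda)=\beta\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\pi(dz).
\]
Note that $\psi(\lambda)\ge\beta\lambda^2$, and that $\psi(\lambda)\sim\beta\lambda^2$ as $\lambda\to\infty$. Let $(\F_s)$ be the usual augmentation of the filtration of $X$, which is also that of $(B,N)$. We write $\XX^s_r=\inf_{[r,s]}X$ and $I_s=\XX^s_0$. The following facts are classical.
\begin{itemize}
\item[(F1)] For fixed $x\ge0$, almost surely $S_x<\infty$, $X_{S_x}=-x$, and $I_s>-x$ for $s<S_x$ (a consequence of \cite[Theorem VII.1]{Be}).
\item[(F2)] For fixed $r$, the process $(X_r-X_{(r-v)-})_{v\le r}$ has the law of $(X_v)_{v\le r}$ \cite[Lemma II.2]{Be}.
\item[(F3)] Let $\sigma_y=\inf\{s:X_s>y\}$. For $r>0$, we have $\P(\sigma_y\le r,\,X_{\sigma_y}=y)\to1$ as $y\downarrow0$. This is the upward creeping of a L\'evy process with a Brownian part; see \cite[Theorem 7.11]{Ky} and \cite[Theorem VI.19]{Be}.
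\end{itemize}

\subsection{The height process}

Write $|\cdot|$ for Lebesgue measure, and put
\[
\RR_{q,s}=\{\XX^s_r:\ q\le r\le s\},\qquad \RR_s=\RR_{0,s},\qquad H_s=|\RR_s|/\beta .
\]
The function $r\mapsto\XX^s_r$ increases from $I_s$ to $X_s$, and its jump at $r$ is $(\Delta X_r+\XX^s_r-X_r)^+$. The measure of its range is its total increase minus the sum of its jumps. So this definition of $H$ is exactly \eqref{eq:H}, for any c\`adl\`ag path without negative jumps.

For $r\le q\le s$ we have $\XX^s_r=\XX^q_r\wedge\XX^s_q$, whence
\begin{equation}\label{eq:cut}
\RR_s=\big(\RR_q\cap(-\infty,\XX^s_q)\big)\cup\RR_{q,s},\qquad \RR_{q,s}\subset[\XX^s_q,X_s].
\end{equation}
For a level $t\ge0$, define
\[
y^t_s=\sup\{y\le X_s:\ |\RR_s\cap(-\infty,y]|\le\beta t\}\in[I_s,X_s],\qquad m^t_s=X_s-y^t_s .
\]
Then $m^t_s\ge\beta(H_s-t)^+$, and $m^t_s>0$ if and only if $H_s>t$. By \eqref{eq:cut}, the sets $\RR_q$ and $\RR_s$ agree below $\XX^s_q$, so that
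\begin{equation}\label{eq:key}
y^t_q\wedge\XX^s_q=y^t_s\wedge\XX^s_q,\qquad q\le s.
\end{equation}

\begin{lemma}\label{le:H}
The process $H$ is continuous. For fixed $q,t\ge0$, the stopping time $\tau=\tau(q,t)=\inf\{s\ge q:H_s\le t\}$ is a.s.\ finite, and
\begin{gather}
m^t_s-m^t_q=X_s-X_q\quad\text{for }q\le s\le\tau,\label{eq:above}\\
X_\tau=y^t_q,\qquad I_\tau=I_q,\qquad \RR_\tau=\big(\RR_q\cap(-\infty,y^t_q)\big)\cup\{y^t_q\}.\label{eq:return}
\end{gather}
The process $m^t$ is a.s.\ c\`adl\`ag, with $\Delta m^t_s=\one_{\{H_s>t\}}\Delta X_s$.
\end{lemma}

\bpf Let $q<s$. Since $\RR_{q,s}\subset[\XX^s_q,X_{s-}]\cup\{X_s\}$, \eqref{eq:cut} gives
\[
\beta|H_s-H_q|\le (X_q\vee X_{s-})-\XX^s_q .
\]
This tends to $0$ as $s\downarrow q$. It also tends to $0$ as $q\uparrow s$, because $X$ has no negative jumps.

Let $\tau'$ be the first time $s\ge q$ at which $X_s=y^t_q$. By the Markov property and (F1), $\tau'$ is finite, $\XX^{\tau'}_q=y^t_q$, and $\XX^s_q>y^t_q$ for $q\le s<\tau'$. By \eqref{eq:key}, we get $y^t_s=y^t_q$ on $[q,\tau']$. So $m^t$ is positive on $[q,\tau')$ and vanishes at $\tau'$. This proves $\tau'=\tau$ and \eqref{eq:above}, and \eqref{eq:return} follows from \eqref{eq:cut}.

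If $H_s>t$, then \eqref{eq:above}, for a rational $q<s$ close to $s$, shows that $m^t-X$ is constant near $s$. If $H_s\le t$, then $y^t_s=X_s$, and \eqref{eq:key} gives $0\le m^t_r\le X_r-\XX^{r\vee s}_{r\wedge s}$ for all $r$. This bound tends to $0$ as $r\to s$. \epf

\subsection{The local time of the height process}

Set $\Lambda_s=L^{H_s}(s)$. It is enough to take $\eps=1/n$ in \eqref{eq:L}, so $\Lambda$ is predictable. Functions of $\Lambda_s$ are set to $0$ when $\Lambda_s=\infty$. The next result shows that this concerns a null set of times.

\begin{proposition}\label{pro:LT}
For each $t\ge0$, the process
\begin{equation}\label{eq:tanaka}
\ell^t_s=m^t_s-\int_0^s\one_{\{H_r>t\}}\,dX_r
\end{equation}
is continuous and nondecreasing. Almost surely, $L^t(\cdot)=\ell^t$ for almost every $t$, and for all $s\ge0$ and all Borel $\varphi\ge0$,
\begin{equation}\label{eq:occ}
\int_0^s\varphi(H_r,\Lambda_r)\,dr=\int_0^\infty dt\int_0^{L^t(s)}\varphi(t,u)\,du .
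\end{equation}
\end{proposition}

\bpf We take a version of the integral in \eqref{eq:tanaka} which is jointly measurable in $(t,s,\omega)$; see \cite[Theorem IV.63]{Pr}.

{\sc Step 1. Monotonicity.} By Lemma \ref{le:H}, $\ell^t$ is continuous, and it is constant on $[q,\tau(q,t)]$ for each rational $q$. In particular $m^t=0$ almost everywhere for $d\ell^t$, once we know that $\ell^t$ is monotone. Take a rational partition $q=q_0<\dots<q_k=q'$ and let $\tau_j=\tau(q_j,t)\wedge q_{j+1}$. Either $\tau_j=q_{j+1}$ or $m^t_{\tau_j}=0$. Hence
\[
\sum_{j<k}\int_{q_j}^{\tau_j}\one_{\{H_r>t\}}\,dX_r=\sum_{j<k}(m^t_{\tau_j}-m^t_{q_j})\le m^t_{q'}-m^t_q .
\]
Since $H$ is continuous, each $r\in(q,q']$ with $H_r>t$ lies in some $(q_j,\tau_j]$ when the mesh is small enough. By dominated convergence, the left side tends to $\int_q^{q'}\one_{\{H_r>t\}}dX_r$ in probability. Thus $\ell^t_q\le\ell^t_{q'}$.

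{\sc Step 2. The occupation density.} It\^o's formula for $e^{-\lambda m^t}$ gives
\begin{align*}
\ell^t_s={}&\frac{\psi(\lambda)}{\lambda}\int_0^s\one_{\{H_r>t\}}e^{-\lambda m^t_r}\,dr+\frac{1-e^{-\lambda m^t_s}}{\lambda}\\
&-\int_0^s\one_{\{H_r>t\}}e^{-\lambda m^t_{r-}}\Big(\sqrt{2\beta}\,dB_r+\int_0^\infty\frac{1-e^{-\lambda z}}{\lambda}\widetilde N(dr,dz)\Big).
\end{align*}
The last two terms are bounded in $L^2(\P)$, uniformly in $t\ge0$ and $\lambda\ge1$. They tend to $0$ in $L^2(\P)$ as $\lambda\to\infty$, because $m^t>0$ on $\{H>t\}$. So for $\phi$ continuous with compact support, we have in $L^1(\P)$
\begin{equation}\label{eq:lim}
\int_0^\infty\phi(t)\ell^t_s\,dt=\lim_{\lambda\to\infty}\frac{\psi(\lambda)}{\beta\lambda^2}\int_0^sdr\int_0^{H_r}\phi(t)\,\beta\lambda e^{-\lambda m^t_r}\,dt .
\end{equation}
The kernel $\beta\lambda e^{-\lambda m^t_r}$ is at most $\beta\lambda e^{-\beta\lambda(H_r-t)}$. Its mass $K_\lambda(r)$ on $[0,H_r)$ is therefore at most $1$, and it concentrates at $t=H_r$. Now $t\mapsto y^t_r$ carries the measure $\beta\,dt$ on $[0,H_r)$ to Lebesgue measure on $\RR_r$. Moreover, up to a countable set, $X_r-\RR_r$ is the range of the running supremum of the reversed process in (F2). By (F2) and (F3), for $r>0$,
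\[
\E K_\lambda(r)=\E\int_{\RR_r}\lambda e^{-\lambda(X_r-y)}dy
\ge\int_0^\infty\lambda e^{-\lambda y}\,\P(\sigma_y\le r,\,X_{\sigma_y}=y)\,dy\longrightarrow1 .
\]
Hence the inner integral in \eqref{eq:lim} is bounded and tends to $\phi(H_r)$ in probability, and
\[
\int_0^\infty\phi(t)\ell^t_s\,dt=\int_0^s\phi(H_r)\,dr\quad\text{a.s.}
\]

{\sc Step 3. Conclusion.} Using countably many $\phi$ and $s$, we see that a.s.\ the measures $dt\,d\ell^t_r$ and $\delta_{H_r}(dt)\,dr$ are equal. By Lebesgue's differentiation theorem, for almost every $t$ we have $L^t(s)=\ell^t_s$ for all rational $s$. This extends to all $s$, since $L^t$ is monotone and $\ell^t$ is continuous. Integrating $\one_{\{r\le s\}}\varphi(t,L^t(r))$ against the two measures, and substituting $u=\ell^t_r$, gives \eqref{eq:occ}. \epf

\begin{corollary}\label{cor:Sx}
For $x>0$ and $t\ge0$,
\begin{equation}\label{eq:Sx}
\ell^t_{S_x}=x+\int_0^{S_x}\one_{\{H_r\le t\}}\,dX_r,\qquad \E\int_0^{S_x}\one_{\{H_r\le t\}}\,dr=xt,
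\end{equation}
and the stochastic integral, stopped at $S_x$, is a uniformly integrable martingale. Moreover, a.s., for all Borel $\varphi\ge0$,
\begin{equation}\label{eq:fill}
\int_0^\infty\varphi(H_r,\Lambda_r)\,dr=\int_0^\infty\!\!\int_0^\infty\varphi(t,u)\,dt\,du .
\end{equation}
\end{corollary}

\bpf By \eqref{eq:tanaka}, $x+\int_0^s\one_{\{H_r\le t\}}dX_r=x+y^t_s+\ell^t_s$. This local martingale is nonnegative up to $S_x$, where it equals $\ell^t_{S_x}$. So $\E\ell^t_{S_x}\le x$ for all $t$, and \eqref{eq:occ} gives $\E\int_0^{S_x}\one_{\{H_r\le t\}}dr\le xt$. The stopped integral is therefore the sum of an $L^2$-bounded martingale and a martingale of integrable variation, which comes from the jumps larger than $1$. Hence $\E\ell^t_{S_x}=x$, and \eqref{eq:Sx} follows.

By \eqref{eq:cut} and the strong Markov property, the variables $\ell^t_{S_{k+1}}-\ell^t_{S_k}$, $k\ge0$, are i.i.d.\ with mean $1$. So $\ell^t_s\to\infty$ a.s.\ for each $t$, and we may let $s\to\infty$ in \eqref{eq:occ}. \epf

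\subsection{The filtration of levels}

For rational $q\ge0$ and $b>0$, let
\[
\mathcal A_{q,b}=\F_q\vee\sigma\big(X_{\tau(q,b)+r}-X_{\tau(q,b)},\ r\ge0\big).
\]
This $\sigma$-field omits the stretch of the path between time $q$ and the return of $H$ to $[0,b]$. Define
\[
\G_t=\bigcap_{q}\ \bigcap_{b>t}\mathcal A_{q,b},\qquad t\ge0 .
\]
By construction, $(\G_t)$ is a complete and right-continuous filtration. We put $S_\infty=\lim_{x\to\infty}S_x$, which is infinite under $\P$.

\begin{lemma}\label{le:G}
Let $t\ge0$.

{\rm(a)} Let $0<x\le\infty$ and $\kappa_r=\one_{\{r\le S_x\}}\one_{\{H_r\le t\}}\varphi(H_r,\Lambda_r)$, where $\varphi$ is Borel and may also depend on the jump size $z$. The integrals of $\kappa$ over $(0,\infty)$ against $dB$, $N$ and $\widetilde N$, when they exist, are $\G_t$-measurable.

{\rm(b)} Let $U$ be a uniformly integrable $(\F_s)$-martingale such that $U_s=\int_0^s\one_{\{H_r>t\}}dU_r$ for all $s$. Then $\E[U_\infty\mid\G_t]=0$.
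\end{lemma}

\bpf For rational $q$ and $b>t$, write $\tau=\tau(q,b)$ and $X'=X_{\tau+\cdot}-X_\tau$. The process $X'$ is a copy of $X$, independent of $\F_\tau$. Let $(\F'_r)$ be the filtration generated by $\F_q$ and $X'$.

(a) On $(q,\tau]$ we have $H\ge b$, so $\kappa=0$ there. By \eqref{eq:return}, $X_\tau$, $I_\tau$ and $\RR_\tau$ are determined by $\F_q$. By \eqref{eq:cut}, the continuous processes $H_{\tau+r}$ and $I_{\tau+r}$ are then $(\F'_r)$-adapted. Next, $\{\tau+r\le S_x\}=\{I_{\tau+r}\ge-x\}$, and the interval $(q,\tau]$ contributes nothing to \eqref{eq:L} at levels up to $t$. Hence $(\kappa_{\tau+r})_{r>0}$ is $(\F'_r)$-predictable. Each of our integrals is thus the sum of an integral over $(0,q]$ and an integral of this process against the Brownian part or the jump measure of $X'$. Both are $\mathcal A_{q,b}$-measurable.

(b) Let $F$ be bounded and $\G_t$-measurable, and put $V_s=\E[F\mid\F_s]$. Since $F$ is $\mathcal A_{q,b}$-measurable and $X'$ is independent of $\F_\tau$, we have $V_\tau=V_q$. So the martingale $V$ is constant on $[q,\tau]$. As $H$ is continuous, the countably many intervals $(q,\tau(q,b)]$ with $b>t$ cover $\{s:H_s>t\}$. Consequently
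\[
[U,V]=\int_0^\cdot\one_{\{H_r>t\}}\,d[U,V]_r=0 .
\]
Then $UV$ is a uniformly integrable martingale, and $\E[U_\infty F]=0$. \epf

Following \cite{AHS,LLZ}, we now transport $B$ and $N$ by the map $r\mapsto(H_r,\Lambda_r)$. For $\varphi\in L^2(\R_+^2)$ and Borel $\chi\ge0$, set
\begin{equation}\label{eq:WM}
W(\varphi)=\int_0^\infty\varphi(H_r,\Lambda_r)\,dB_r,\qquad
M(\chi)=\int_0^\infty\!\!\int_0^\infty\chi(H_r,\Lambda_r,z)\,N(dr,dz).
\end{equation}

\begin{proposition}\label{pro:noise}
The pair $(W,M)$ is a $(\G_t)$-noise.
\end{proposition}

\bpf It is adapted by Lemma \ref{le:G}(a). Let $\varphi$ and $\chi$ be real step functions with compact support in $(t,\infty)\times\R_+$ and $(t,\infty)\times\R_+\times(0,\infty)$ respectively. Let $\mathcal E$ be the stochastic exponential of
\[
i\int_0^\cdot\varphi(H_r,\Lambda_r)\,dB_r+\int_0^\cdot\!\int_0^\infty\big(e^{i\chi(H_r,\Lambda_r,z)}-1\big)\widetilde N(dr,dz).
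\]
By \eqref{eq:fill}, $\mathcal E$ is bounded and
\[
\mathcal E_\infty=\exp\Big(iW(\varphi)+iM(\chi)+\frac12\int\varphi^2\,dv\,du-\int(e^{i\chi}-1)\,dv\,du\,\pi(dz)\Big).
\]
Lemma \ref{le:G}(b), applied to $\mathcal E-1$, gives $\E[\mathcal E_\infty\mid\G_t]=1$. So, conditionally on $\G_t$, the restriction of $(W,M)$ to levels above $t$ has the characteristic functional of a white noise and an independent Poisson measure of intensity $dv\,du\,\pi(dz)$. \epf

\subsection{The Ray--Knight theorem}

\begin{theorem}\label{th:lin}
Under $\P$, we have $L^0(s)=-I_s$ for all $s$. For each $x>0$, the process $\ZZ^x_t=L^t(S_x)$ is a c\`adl\`ag $(\G_t)$-martingale, and with the noises \eqref{eq:WM},
\begin{equation}\label{eq:lin}
\ZZ^x_t=x+\sqrt{2\beta}\int_0^t\!\int_0^{\ZZ^x_{r-}}W(dr,du)+\int_0^t\!\int_0^{\ZZ^x_{r-}}\!\!\int_0^\infty z\,\widetilde M(dr,du,dz).
\end{equation}
\end{theorem}

\bpf By \eqref{eq:Sx} and Lemma \ref{le:G}, $t\mapsto\ell^t_{S_x}$ is a $(\G_t)$-martingale started at $x$. Its c\`adl\`ag modification is a right-continuous occupation density of $H$ on $[0,S_x]$. Therefore, a.s.\ for every $t$, the lower limit \eqref{eq:L} at $s=S_x$ is a limit and equals that modification. In particular $L^0(S_x)=x$ for all rational $x$, and $L^0=-I$ follows by monotonicity.

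Fix $T,k>0$ and put $\gamma=2\beta+\int_0^kz^2\pi(dz)$,
\[
\xi_s=\sqrt{2\beta}\,B_s+\int_0^s\!\int_0^kz\,\widetilde N(dr,dz),\qquad
\Xi(dt,du)=\sqrt{2\beta}\,W(dt,du)+\int_0^kz\,\widetilde M(dt,du,dz).
\]
Let $J_t=\int_0^{S_x}\one_{\{H_r\le t\}}d\xi_r$ and $D=\{(t,u):0<t\le T,\ 0<u\le\ZZ^x_{t-}\}$. We claim that $J_T$ equals the stochastic integral $\Xi(\one_D)$.

Let $A=(t,t']\times(u,u']$ with $t'\le T$, and let $F$ be bounded and $\G_t$-measurable. By \eqref{eq:WM} and \eqref{eq:fill}, $\Xi(\one_A)=\int_0^\infty\one_A(H_r,\Lambda_r)d\xi_r$. We have
\[
\E\big[J_TF\,\Xi(\one_A)\big]=\E\big[F(J_T-J_t)\,\Xi(\one_A)\big]
=\gamma\,\E\Big[F\int_0^{S_x}\one_A(H_r,\Lambda_r)\,dr\Big]=\gamma\,\E\big[F\,|A\cap D|\big].
\]
The first equality holds because $FJ_t$ is $\G_t$-measurable, while $\Xi(\one_A)$ is centred and independent of $\G_t$. For the second, note that $J_T-J_t$ and $\Xi(\one_A)$ are terminal values of $L^2$-bounded integrals against $\xi$ whose integrands vanish on $\{H\le t\}$. So Lemma \ref{le:G}(b) applies to the product of these two martingales minus their predictable bracket. The third equality is \eqref{eq:occ}.

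The functions $F\one_A$ span a dense subspace of the square integrable $(\G_t)$-predictable integrands $h$ on $(0,T]\times\R_+$. Hence $\E[J_T\,\Xi(h)]=\gamma\,\E\int_Dh$ for all such $h$. Taking $h=\one_D$ and using \eqref{eq:Sx},
\[
\E\big[J_T\,\Xi(\one_D)\big]=\gamma xT=\E\big[J_T^2\big]=\E\big[\Xi(\one_D)^2\big],
\]
which proves the claim. Finally, the jumps larger than $k$ contribute at most $2xT\int_k^\infty z\,\pi(dz)$ in $L^1(\P)$ to the integral in \eqref{eq:Sx} at level $T$, and the same holds for \eqref{eq:lin} at $t=T$. Letting $k\to\infty$ gives \eqref{eq:lin}. \epf

\section{The case with interaction}\label{sec:int}

Fix $a>0$, and put $c(t,u)=f'(u)+g_a(t)$, so that the drift in \eqref{eq:Xa} is $c(H_r,\Lambda_r)$. Under $\P$, the function $\ZZ^x$ is bounded and has compact support. By \eqref{eq:occ}, $\int_0^{S_x}c(H_r,\Lambda_r)^2dr$ is finite for every $x$. The Girsanov density of \cite{LPW},
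\[
Y_s=\exp\Big(\frac1{\sqrt{2\beta}}\int_0^sc(H_r,\Lambda_r)\,dB_r-\frac1{4\beta}\int_0^sc(H_r,\Lambda_r)^2\,dr\Big),
\]
is thus a well defined positive local martingale.

\subsection{A shift of the white noise}\label{sec:shift}

Let $c_n=c\,\one_{[0,n]^2}$, and let $Y^n$ be defined as $Y$, with $c_n$ in place of $c$. By \eqref{eq:fill} and \eqref{eq:WM}, $Y^n$ is a uniformly integrable martingale and
\[
Y^n_\infty=\exp\Big(\frac{W(c_n)}{\sqrt{2\beta}}-\frac{\|c_n\|_{L^2}^2}{4\beta}\Big).
\]
This is the Cameron--Martin density of a deterministic shift of $W$. Put
\[
\P_n=Y^n_\infty\cdot\P,\qquad W^n(dt,du)=W(dt,du)-\frac{c_n(t,u)}{\sqrt{2\beta}}\,dt\,du .
\]
For each $t$, $Y^n_\infty$ is the product of a $\G_t$-measurable factor and the Cameron--Martin density for the part of $W$ above $t$. Hence $(W^n,M)$ is a $(\G_t)$-noise under $\P_n$. Since $\P_n$ and $\P$ are equivalent, \eqref{eq:lin} still holds under $\P_n$, and it now reads
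\begin{equation}\label{eq:shift}
\begin{split}
\ZZ^x_t=x&+\int_0^t\!\int_0^{\ZZ^x_r}c_n(r,u)\,du\,dr+\sqrt{2\beta}\int_0^t\!\int_0^{\ZZ^x_{r-}}W^n(dr,du)\\
&+\int_0^t\!\int_0^{\ZZ^x_{r-}}\!\!\int_0^\infty z\,\widetilde M(dr,du,dz).
\end{split}
\end{equation}
Before the time $\zeta=n\wedge\inf\{t:\ZZ^x_t>n\}$, the drift in \eqref{eq:shift} is $f(\ZZ^x_r)+g_a(r)\ZZ^x_r$. On $[0,a\wedge\zeta]$, we have therefore obtained equation \eqref{eq:Z}. It remains to remove the cutoff. Let
\[
\Omega_n=\Big\{\sup_{t\ge0}\ZZ^x_t\le n,\ \ \ZZ^x_t=0\text{ for all }t\ge n\Big\}\in\F_{S_x}.
\]

\begin{lemma}\label{le:box}
For each $x>0$, $\P_n(\Omega_n)\to1$ as $n\to\infty$.
\end{lemma}

\bpf Let $\Theta(t)=\int_0^t(\theta+g_a(r))dr$ and $K=\sup_{t\ge0}\Theta(t)<\infty$. Before $\zeta$, the drift of $\ZZ^x$ is at most $\Theta'(t)\ZZ^x_t$. So $e^{-\Theta(t)}\ZZ^x_t$, stopped at $\zeta$, is a nonnegative $\P_n$-supermartingale, and
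\[
\P_n(\ZZ^x_\zeta\ge n)\le xe^K/n .
\]
For $\eps>0$ and $t\le n$, let $v(t)=e^{-\Theta(t)}\big/\big(\eps+\beta\int_t^ne^{-\Theta(r)}dr\big)$. Then $v'+\Theta'v=\beta v^2\le\psi(v)$. By It\^o's formula, $1-\exp(-v(t)\ZZ^x_t)$, stopped at $\zeta$, is a bounded $\P_n$-supermartingale. Its initial value is at most $xv(0)\le xe^K/(\beta n)$, and $v(n)\to\infty$ as $\eps\to0$. Hence
\[
\P_n(\zeta=n,\ \ZZ^x_n>0)\le xe^K/(\beta n).
\]
Outside these two events, $\ZZ^x\le n$ on $[0,n]$ and $\ZZ^x_n=0$. Under $\P$, the nonnegative martingale $\ZZ^x$ stays at $0$ once it is there, and the same is true under the equivalent measure $\P_n$. The lemma follows. \epf

\subsection{The height process}

As usual, a weak solution of \eqref{eq:Xa}--\eqref{eq:H} is required to have a locally square integrable drift.

\begin{proposition}\label{pro:Pa}
For each $x>0$, $\E Y_{S_x}=1$. There is a law $\P^a$ of a process $(X_s,\ s<S_\infty)$ such that $d\P^a/d\P=Y_{S_x}$ on $\F_{S_x}$ for all $x$. Under $\P^a$ every $S_x$ is finite, and $(X,H)$ is a weak solution of \eqref{eq:Xa}--\eqref{eq:H} on $[0,S_x]$. This solution is unique in law.
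\end{proposition}

\bpf On $\Omega_n$, \eqref{eq:occ} shows that $(H_r,\Lambda_r)\in[0,n]^2$ for almost every $r\le S_x$, so $Y_{S_x}=Y^n_{S_x}$ there. Thus
\begin{equation}\label{eq:agree}
\E[Y_{S_x};\,G\cap\Omega_n]=\P_n(G\cap\Omega_n),\qquad G\in\F_{S_x}.
\end{equation}
Taking $G$ to be the whole space and using Lemma \ref{le:box}, we get $\E Y_{S_x}\ge1$. So $Y_{\cdot\wedge S_x}$ is a uniformly integrable martingale. The laws of $X_{\cdot\wedge S_k}$ under $Y_{S_k}\cdot\P$, $k\ge1$, are then consistent, and Kolmogorov's extension theorem gives $\P^a$. On $\F_{S_x}$ this law is equivalent to $\P$. Hence $S_x<\infty$ and $L^0=-I$ on $[0,S_x]$, $\P^a$-a.s. By Girsanov's theorem, up to time $S_x$, the process $B^a=B-(2\beta)^{-1/2}\int_0^\cdot c(H_r,\Lambda_r)dr$ is a Brownian motion under $\P^a$, and $N$ keeps its intensity. This is \eqref{eq:Xa}.

Conversely, stop any weak solution at $\rho_k=k\wedge S_x\wedge\inf\{s:\int_0^sc(H_r,\Lambda_r)^2dr\ge k\}$. By Novikov's criterion, the density $1/Y_{\rho_k}$ removes its drift on $[0,\rho_k]$. The stopped path therefore has the same law as under $\P^a$. Since $\P^a(\rho_k=S_x)\to1$, uniqueness follows. \epf

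\begin{remark}\rm
Until $H$ reaches $a$, the drift $g_a$ vanishes. Stopped at the earlier of this time and $S_x$, the laws $\P^a$ are thus consistent in $a$ and $x$. Their projective limit solves \eqref{eq:Xa}--\eqref{eq:H} without $g_a$ up to the supremum of these times, uniquely in law by the same argument. We do not assert that $S_\infty=\infty$ under $\P^a$. Indeed, $S_x$ is the total mass of the forest, which can stay bounded as $x\to\infty$ when the competition is strong; see \cite{LP} for the case $\pi=0$.
\end{remark}

\subsection{The Ray--Knight theorem}

\begin{theorem}\label{th:RKa}
For every $a>0$, the field $\{L^t(S_x),\ 0\le t\le a,\ x>0\}$ has under $\P^a$ the law of the solution $\{Z^x_t,\ 0\le t\le a,\ x>0\}$ of the equations \eqref{eq:Z}.
\end{theorem}

\bpf Let $x_1<\dots<x_k=x$, and let $\mu$ be the law of $(Z^{x_1},\dots,Z^{x_k})$ on $[0,a]$. Write $\ZZ$ for the restriction of $(\ZZ^{x_1},\dots,\ZZ^{x_k})$ to $[0,a]$. Take $n\ge a$, and define $\zeta$ and $\Omega_n$ from $\ZZ^x$. Since $\ZZ^{x_i}\le\ZZ^x$, \eqref{eq:shift} shows that under $\P_n$ each $\ZZ^{x_i}$ solves \eqref{eq:Z} on $[0,a\wedge\zeta]$, with the same noise $(W^n,M)$. On $\Omega_n$ we have $\zeta=n\ge a$. By Proposition \ref{pro:DL}, $\ZZ$ coincides on $\Omega_n$ with the vector of strong solutions driven by that noise, whose law is $\mu$. With \eqref{eq:agree}, this gives, for every Borel set $\Gamma$ of paths,
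\[
\P^a(\{\ZZ\in\Gamma\}\cap\Omega_n)=\P_n(\{\ZZ\in\Gamma\}\cap\Omega_n)\le\mu(\Gamma).
\]
As $\P^a(\Omega_n)=\P_n(\Omega_n)\to1$, we obtain $\P^a(\ZZ\in\Gamma)\le\mu(\Gamma)$. The same bound for the complement of $\Gamma$ gives equality. \epf

\begin{theorem}\label{th:final}
There is a random field $\{\mathcal L^t_x,\ t\ge0,\ x>0\}$ which solves the equations \eqref{eq:Z} and whose restriction to $t\le a$ has, for every $a>0$, the law of $\{L^t(S_x),\ 0\le t\le a,\ x>0\}$ under $\P^a$.
\end{theorem}

\bpf By Theorem \ref{th:RKa}, we can take $\mathcal L^t_x=Z^x_t$. \epf

\end{document}
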